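\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\Gn}{\Gamma_n}
\newcommand{\la}{\lambda}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}

\begin{document}

\title[The Farahat-Higman theorem for wreath products]
{A short proof of the Farahat-Higman theorem for wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gn$ be the wreath product of a finite group $\G$ with the
symmetric group $S_n$. A theorem of W.~Wang says that the structure
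constants of the class algebra of $\Gn$ are polynomials in $n$, and that
those of top degree for a natural filtration do not depend on $n$. We
derive the filtration and the theorem together from a direct count and
one inequality, which is proved by erasing one letter at a time from a
cycle. The proof also bounds the degrees of all the polynomials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Farahat and Higman \cite{FH} discovered that the multiplication of
conjugacy classes in $S_n$ depends polynomially on $n$, and that its
leading part is independent of $n$. Wang \cite{Wa1} extended this to the
wreath products $\Gn=\G^n\rtimes S_n$, for every finite group $\G$, and
applied the result to Hilbert schemes of points on surfaces.

The class sums $K_\la(n)$ of $\Gn$ are indexed by modified types $\la$,
each of which has a degree $\|\la\|$. Let $a_{\la\mu}^\nu(n)$ be the
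coefficient of $K_\nu(n)$ in $K_\la(n)K_\mu(n)$, and put
$d=\|\la\|+\|\mu\|-\|\nu\|$. Wang's result
\cite[Lemma~2.8, Theorem~2.13]{Wa1} is that $a_{\la\mu}^\nu(n)$ is a
polynomial in $n$, which is zero for $d<0$ and constant for $d=0$.
Our aim is to give a short proof of a statement containing all three
assertions: {\em $a_{\la\mu}^\nu(n)$ is a polynomial in $n$ of degree at
most $d$.}

\subsection{}
Write $\|x\|$ for the degree of the modified type of $x\in\Gn$. Call a
letter {\em lost} in the product $xy$ if it lies in the support of $x$
or of $y$, but not in the support of $xy$. The dependence of a structure
constant on $n$ comes entirely from the freedom to choose the lost
letters. So everything follows from the inequality
\begin{equation}\label{eq:intro}
 \|xy\|+\#\{\text{lost letters}\}\le \|x\|+\|y\|.
\end{equation}

The proof of \eqref{eq:intro} has two steps. If $x$ and $y$ have the
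same support, then the size of that support lies between the two sides.
Otherwise some letter belongs to the support of just one factor. Erasing
it lowers by one the degree of that factor and the degree of the
product, and induction applies.

\subsection{}
Let us compare this with earlier work. In \cite{Wa1}, polynomiality is
obtained from the orbits of pairs under conjugation and the orders of
their centralizers. A simpler route to that half of the theorem is given
by the partial permutations of Ivanov-Kerov \cite{IK}, which were
carried over to wreath products by Wang \cite{Wa2} and Tout \cite{To}.
Our count is theirs with the auxiliary algebras left out, and we claim
no novelty for it.

The simplification lies in the assertions for $d\le0$. Their proof in
\cite{Wa1} first identifies $\|x\|$ with the length of a reduced
expression for $x$. To verify this, one has to follow the cycle-products
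as an arbitrary generator joins two cycles, cuts a cycle or changes a
label. One then chooses reduced expressions containing prescribed
generators and carries out two cancellation arguments. None of these
steps is needed here. All we use about $\G$ is that erasing a letter
from a cycle of length at least two preserves the cycle-product.

The closest result known to us is a lemma of F\'eray
\cite[\S2.4.1]{Fe}, which gives \eqref{eq:intro} when $\G$ is trivial.
He also argues by erasing letters. His induction erases fixed points of
the product from both factors, treats common $2$-cycles separately, and
starts from the known subadditivity of the transposition length. We
erase letters that occur in only one factor. This leaves no exceptional
case, and subadditivity becomes a conclusion. The erasing operation
itself is the canonical projection of Kerov-Olshanski-Vershik
\cite[\S1.1]{KOV}; for its wreath product version see Strahov
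\cite[\S2.2]{St}.

\subsection{}
Sect.~\ref{sec:constants} contains the definitions and the whole proof.
The only result we quote is the classification of the conjugacy classes
of $\Gn$, which is needed to state the theorem. In
Sect.~\ref{sec:ring} we recover the Farahat-Higman ring and its
polynomial generators.

\section{The structure constants for wreath products}
\label{sec:constants}

\subsection{Wreath products and labelled arrows}

Fix a finite group $\G$, with set of conjugacy classes $\G_*$ and
identity class $c^0$. The group $\Gn$ consists of the pairs
$(g,\sigma)\in\G^n\times S_n$, with
$(g,\sigma)(h,\tau)=(g\,\sigma(h),\sigma\tau)$, where
$\sigma(h)_i=h_{\sigma^{-1}(i)}$.

We picture $x=(g,\sigma)$ by drawing from each letter
$i\in\{1,\ldots,n\}$ an arrow to $\sigma(i)$ with label $g_{\sigma(i)}$.
Multiplication then becomes concatenation:
\begin{equation}\label{eq:rule}
 \text{if $y$ has } i\xrightarrow{\,a\,}j
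 \text{ and $x$ has } j\xrightarrow{\,b\,}k,
 \text{ then $xy$ has } i\xrightarrow{\,ba\,}k.
\end{equation}
An arrow $i\xrightarrow{\,1\,}i$ is called {\em trivial}. Adding a
trivial arrow embeds $\Gn$ in $\G_{n+1}$, and $\G_\infty$ denotes the
union of these groups. The {\em support} $\N(x)$ is the set of letters
at which a nontrivial arrow of $x$ starts. We put
$\N(x,y)=\N(x)\cup\N(y)$. By \eqref{eq:rule}, $\N(xy)\subset\N(x,y)$,
and conjugating $x$ by $(h,\tau)$ replaces $\N(x)$ by $\tau(\N(x))$.

The arrows of $x$ form disjoint cycles. The {\em cycle-product} of a
cycle is the product, from right to left, of the labels met in going
once around it. Its conjugacy class in $\G$ does not depend on the
starting letter. A cycle is {\em balanced} if its cycle-product is $1$.

\subsection{Modified types and degrees}

The {\em modified type} of $x\in\Gn$ is the following family of
partitions $\la=(\la(c))_{c\in\G_*}$. A cycle of length $r$ with
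cycle-product in $c\ne c^0$ contributes a part $r$ to $\la(c)$. A
balanced cycle of length $r\ge2$ contributes a part $r-1$ to $\la(c^0)$.
Trivial arrows contribute nothing, so the definition makes sense in
$\G_\infty$. For any family $\la$ of partitions indexed by $\G_*$, set
$$
 \|\la\|=\sum_{c\in\G_*}|\la(c)|,\qquad n_\la=\|\la\|+\ell(\la(c^0)),
$$
where $\ell$ is the number of parts. If $x\in\Gn$ has modified type
$\la$, its {\em degree} is
\begin{equation}\label{eq:degree}
 \|x\|=\|\la\|=n-\#\{\text{balanced cycles of }x\},
\end{equation}
where trivial arrows count as balanced cycles. Since $|\N(x)|=n_\la$ and
$0\le\ell(\la(c^0))\le\|\la\|$, we have
\begin{equation}\label{eq:size}
 \|x\|\le|\N(x)|\le2\|x\|.
\end{equation}
Passing to $x^{-1}$ reverses the arrows and inverts their labels, so it
changes neither the support nor the degree.

Let $\K_\la\subset\G_\infty$ be the set of elements of modified type
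$\la$, and let $K_\la(n)$ be the sum of the elements of $\K_\la\cap\Gn$.
This intersection is nonempty exactly when $n\ge n_\la$, and the
nonempty intersections are the conjugacy classes of $\Gn$
\cite[Ch.~I, Appendix~B]{Mac}. Hence the $K_\la(n)$ with $n_\la\le n$
are a basis of the {\em class algebra} $R_\Z(\Gn)$, that is, of the
center of $\Z[\Gn]$. The structure constants $a_{\la\mu}^\nu(n)$ are
defined for $n\ge n_\nu$ by
$$
 K_\la(n)K_\mu(n)=\sum_{\nu:\ n_\nu\le n}a_{\la\mu}^\nu(n)\,K_\nu(n).
$$

\subsection{An inequality for the lost letters}

\begin{lemma}\label{lem:erase}
For each nontrivial arrow $i\xrightarrow{\,a\,}j$, where $i,j\le n$,
there is an element $s\in\Gn$ such that every $w\in\Gn$ having this
arrow satisfies
$$
 \|sw\|=\|w\|-1,\qquad \N(sw)\subset\N(w).
$$
\end{lemma}

\begin{proof}
If $j=i$, then $a\ne1$. Let $i\xrightarrow{\,a^{-1}}i$ be the only
nontrivial arrow of $s$. Then $sw$ is obtained from $w$ by replacing the
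unbalanced loop at $i$ by a trivial arrow.

If $j\ne i$, let the nontrivial arrows of $s$ be $i\xrightarrow{\,a\,}j$
and $j\xrightarrow{\,a^{-1}}i$. By \eqref{eq:rule}, $sw$ is obtained
from $w$ by replacing the two arrows
$$
 k\xrightarrow{\,b\,}i\xrightarrow{\,a\,}j
 \qquad\text{by}\qquad
 k\xrightarrow{\,ab\,}j \ \text{ and }\ i\xrightarrow{\,1\,}i,
$$
where possibly $k=j$. The shortened cycle keeps its cycle-product.

In both cases the trivial arrows of $w$ survive, and the number of
balanced cycles grows by one. Now use \eqref{eq:degree}.
\end{proof}

Let $L(x,y)=\N(x,y)\setminus\N(xy)$ be the set of lost letters. Since
$x=(xy)y^{-1}$, we have $\N(x)\subset\N(xy)\cup\N(y)$, and so
\begin{equation}\label{eq:lost}
 L(x,y)=\N(y)\setminus\N(xy).
\end{equation}

\begin{proposition}\label{prop:ineq}
For all $x,y\in\Gn$ we have
$$
 \|xy\|+|L(x,y)|\le\|x\|+\|y\|.
$$
\end{proposition}

\begin{proof}
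We use induction on $\|x\|+\|y\|$. If $\N(x)=\N(y)$, which includes the
initial case $x=y=1$, then \eqref{eq:size} gives
$$
 \|xy\|+|L(x,y)|\le|\N(x,y)|
 =\tfrac12|\N(x)|+\tfrac12|\N(y)|\le\|x\|+\|y\|.
$$

Let $\N(x)\ne\N(y)$. Replacing $(x,y)$ by $(y^{-1},x^{-1})$ changes
neither side of the inequality, so we may assume that some letter $i$
lies in $\N(x)\setminus\N(y)$. By \eqref{eq:rule}, $x$ and $xy$ have the
same nontrivial arrow starting at $i$. Lemma~\ref{lem:erase} therefore
provides one element $s$ with
$$
 \|sx\|=\|x\|-1,\qquad \|sxy\|=\|xy\|-1,\qquad \N(sxy)\subset\N(xy).
$$
The inclusion and \eqref{eq:lost} give $L(x,y)\subset L(sx,y)$. By the
induction hypothesis for the pair $(sx,y)$,
\[
 \|xy\|-1+|L(x,y)|\le\|sxy\|+|L(sx,y)|\le\|x\|-1+\|y\|. \qedhere
\]
\end{proof}

\subsection{Polynomiality and stability}

Parts (1) and (2) of the next theorem contain \cite[Theorem~2.13]{Wa1},
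and part (3) is the degree formula of \cite[Proposition~2.9]{Wa1}.

\begin{theorem}\label{th:main}
Let $\la,\mu,\nu$ be modified types, and put
$d=\|\la\|+\|\mu\|-\|\nu\|$.
\begin{enumerate}
\item Exactly one polynomial $f_{\la\mu}^\nu\in\Q[t]$ satisfies
$f_{\la\mu}^\nu(n)=a_{\la\mu}^\nu(n)$ for all $n\ge n_\nu$. It takes
integer values on $\Z$.
\item If $d<0$, then $f_{\la\mu}^\nu=0$. Otherwise $f_{\la\mu}^\nu$ has
degree at most $d$. For $d=0$ it is a constant $a_{\la\mu}^\nu$, which
is a non-negative integer.
\item If $f_{\la\mu}^\nu\ne0$, its degree is the maximum of
$|\N(x,y)|-|\N(xy)|$ over all $x\in\K_\la$ and $y\in\K_\mu$ with
$xy\in\K_\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $m=n_\nu$, and fix $z\in\K_\nu$ with $\N(z)=\{1,\ldots,m\}$. For a
finite set $T$ of integers greater than $m$, consider the finite set
$$
 P_T=\{(x,y)\in\K_\la\times\K_\mu \mid xy=z,\ L(x,y)=T\}.
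$$
A finitary permutation $\tau$ of the letters greater than $m$ commutes
with $z$, so conjugation by $\tau$ maps $P_T$ bijectively onto
$P_{\tau(T)}$. Thus $|P_T|$ depends only on $k=|T|$; call it $p_k$.
By Proposition~\ref{prop:ineq}, $p_k=0$ for $k>d$.

For $n\ge m$, the number $a_{\la\mu}^\nu(n)$ is the coefficient of $z$
in $K_\la(n)K_\mu(n)$. A pair in $P_T$ lies in $\Gn\times\Gn$ exactly
when $T\subset\{m+1,\ldots,n\}$. Hence
\begin{equation}\label{eq:count}
 a_{\la\mu}^\nu(n)=\sum_{0\le k\le d}p_k\binom{n-m}{k}.
\end{equation}
This proves (1) and (2), as a polynomial is determined by infinitely
many of its values. If the polynomial is nonzero, its degree is the
largest $k$ with $p_k\ne0$. This gives (3), because each pair considered
there is simultaneously conjugate to a pair with product $z$.
\end{proof}

\begin{remark}
Since $K_\nu(n)=0$ for $n<n_\nu$, the identity
\begin{equation}\label{eq:alln}
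 K_\la(n)K_\mu(n)
 =\sum_{\|\nu\|\le\|\la\|+\|\mu\|}f_{\la\mu}^\nu(n)\,K_\nu(n)
\end{equation}
holds for every $n\ge1$. This is the sense in which
\cite[Theorem~2.13]{Wa1} is stated for all positive integers $n$. For
trivial $\G$, the binomial expansion in \eqref{eq:count} is that of
\cite[Proposition~7.3]{IK}.
\end{remark}

\begin{example}
Let $\la=\mu$ be the modified type of a balanced $2$-cycle, and let
$\nu$ be empty. Then $m=0$, $d=2$ and $y=x^{-1}$. There are $|\G|$
balanced $2$-cycles on two given letters, so
$f_{\la\mu}^\nu(n)=|\G|\binom n2$. The bound in
Theorem~\ref{th:main}~(2) is attained here.
\end{example}

\begin{remark}
Suppose that $\G$ has a nonzero finite-dimensional complex
representation $V$ in which no element other than $1$ fixes a nonzero
vector. Then the fixed space of $x$ in $V^n$ has codimension
$\|x\|\dim V$, and the cases $d\le0$ can also be treated by comparing
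fixed spaces, as Wan-Wang \cite{WW} do for $GL_n(q)$. That argument does
not cover all finite groups, since already $(\Z/2\Z)^2$ has no such $V$.
\end{remark}

\section{Consequences for the Farahat-Higman ring}
\label{sec:ring}

\subsection{The filtered ring and the graded ring}

By \eqref{eq:alln}, giving $K_\la(n)$ the degree $\|\la\|$ makes
$R_\Z(\Gn)$ a filtered ring. Let $\mathcal G_\G(n)$ be the associated
graded ring. Let $R\subset\Q[t]$ be the ring of integer-valued
polynomials. Define $\mathcal F_\G$ and $\mathcal G_\G$ to be the free
modules over $R$ and over $\Z$, respectively, on symbols $K_\la$, with
the respective bilinear products
$$
 K_\la K_\mu=\sum_{\|\nu\|\le\|\la\|+\|\mu\|}f_{\la\mu}^\nu K_\nu,
 \qquad
 K_\la K_\mu=\sum_{\|\nu\|=\|\la\|+\|\mu\|}a_{\la\mu}^\nu K_\nu.
$$
We recover the results of \cite[\S2.5]{Wa1}, where $\mathcal G_\G$ is
named the {\em Farahat-Higman ring}.

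\begin{corollary}\label{cor:ring}
Both $\mathcal F_\G$ and $\mathcal G_\G$ are commutative associative
rings, and the graded ring associated to $\mathcal F_\G$ is
$R\otimes_\Z\mathcal G_\G$. For each $n$, sending $K_\la$ to $K_\la(n)$
and evaluating coefficients at $n$ defines surjective ring homomorphisms
$\mathcal F_\G\to R_\Z(\Gn)$ and $\mathcal G_\G\to\mathcal G_\G(n)$. In
particular, the structure constants of $\mathcal G_\G(n)$ are the
non-negative integers $a_{\la\mu}^\nu$, whatever the value of $n$.
\end{corollary}

\begin{proof}
The maps $\mathcal F_\G\to R_\Z(\Gn)$ are surjective, and they are
multiplicative by \eqref{eq:alln}. If an element is killed by all of
them, its coefficients vanish at all large $n$, so it is zero. Thus
$\mathcal F_\G$ embeds in $\prod_nR_\Z(\Gn)$, and is commutative and
associative. The other claims follow on taking terms of top degree, by
Theorem~\ref{th:main}~(2).
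\end{proof}

\subsection{Polynomial generators}

Let $(r)_c$ be the modified type with the single part $r$, placed at
$c\in\G_*$. The next statement is obtained in \cite[Theorem~3.10]{Wa1}
from explicit formulas for multiplication by $K_{(r)_c}$. One can avoid
those formulas by ordering classes by the size of their supports, as
Ivanov-Kerov do in \cite[\S10]{IK}.

\begin{corollary}
The ring $\Q\otimes_\Z\mathcal G_\G$ is a polynomial ring in the
elements $K_{(r)_c}$, where $r\ge1$ and $c\in\G_*$.
\end{corollary}

\begin{proof}
Let $\la$ have the parts $(r_1)_{c_1},\ldots,(r_l)_{c_l}$, and put
$M_\la=\prod_iK_{(r_i)_{c_i}}\in\mathcal G_\G$. Let $\|\nu\|=\|\la\|$,
$n\ge n_\nu$ and $z\in\K_\nu\cap\Gn$. By Corollary~\ref{cor:ring}, the
coefficient of $K_\nu$ in $M_\la$ counts the factorizations
$z=x_1\cdots x_l$ in $\Gn$ with $x_i\in\K_{(r_i)_{c_i}}$. For any such
factorization,
$$
 n_\nu=|\N(z)|\le\sum_i|\N(x_i)|=n_\la .
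$$
Equality forces the $x_i$ to have disjoint supports, and then $\nu=\la$.
When $\nu=\la$, the cycles of $z$ supply a factorization. So $M_\la$ is
a positive multiple of $K_\la$ plus a combination of the $K_\nu$ with
$\|\nu\|=\|\la\|$ and $n_\nu<n_\la$. By triangularity, the monomials
$M_\la$ form a basis of $\Q\otimes_\Z\mathcal G_\G$.
\end{proof}

\begin{remark}
The integral structure of $\mathcal F_\G$ has been determined by Ryba
\cite{Ry}, by means of Jucys-Murphy elements.
\end{remark}

\begin{thebibliography}{KOV}

\bibitem[FH]{FH} H.~K.~Farahat and G.~Higman,
{\em The centres of symmetric group rings},
Proc. Roy. Soc. London Ser.~A {\bf 250} (1959), 212--221.

\bibitem[Fe]{Fe} V.~F\'eray,
{\em On complete functions in Jucys-Murphy elements},
Ann. Comb. {\bf 16} (2012), 677--707; arXiv:1009.0144.

\bibitem[IK]{IK} V.~Ivanov and S.~Kerov,
{\em The algebra of conjugacy classes in symmetric groups, and partial
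permutations}, Zap. Nauchn. Sem. POMI {\bf 256} (1999), 95--120;
arXiv:math/0302203.

\bibitem[KOV]{KOV} S.~Kerov, G.~Olshanski and A.~Vershik,
{\em Harmonic analysis on the infinite symmetric group},
Invent. Math. {\bf 158} (2004), 551--642; arXiv:math/0312270.

\bibitem[Mac]{Mac} I.~G.~Macdonald,
{\em Symmetric functions and Hall polynomials}, 2nd ed.,
Clarendon Press, Oxford, 1995.

\bibitem[Ry]{Ry} C.~Ryba,
{\em Stable centres of wreath products},
Algebr. Comb. {\bf 6} (2023), 413--455; arXiv:2107.03752.

\bibitem[St]{St} E.~Strahov,
{\em Generalized regular representations of big wreath products},
arXiv:2303.11671.

\bibitem[To]{To} O.~Tout,
{\em The algebra of conjugacy classes of the wreath product of a finite
group with the symmetric group}, arXiv:2107.05024.

\bibitem[WW]{WW} J.~Wan and W.~Wang,
{\em Stability of the centers of group algebras of $GL_n(q)$},
Adv. Math. {\bf 349} (2019), 749--780; arXiv:1805.08796.

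\bibitem[Wa1]{Wa1} W.~Wang,
{\em The Farahat-Higman ring of wreath products and Hilbert schemes},
Adv. Math. {\bf 187} (2004), 417--446; arXiv:math/0205071.

\bibitem[Wa2]{Wa2} W.~Wang,
{\em Vertex algebras and the class algebras of wreath products},
Proc. London Math. Soc. {\bf 88} (2004), 381--404; arXiv:math/0203004.

\end{thebibliography}

\end{document}
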